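\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\Rm}{\mathbb{R}}
\newcommand{\Sm}{\mathbb{S}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title{Global uniqueness in inverse transport\\ with isotropic time-harmonic sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of the coefficients of a transport equation from isotropic time-harmonic sources and angularly averaged measurements in dimension $n\ge2$. When sources and detectors range over an arbitrarily thin layer around the medium, we prove that one modulation frequency, which may be zero, determines both the attenuation and the scattering coefficient. The coefficients need only be bounded and subcritical, and a logarithmic stability estimate holds for Lipschitz coefficients in a ball. Any infinite set of frequencies determines the phase function as well. For nonzero frequencies and Gevrey coefficients, both uniqueness results hold with the usual boundary measurements on a generic convex domain. On the disk, finitely many frequencies do not determine the scattering coefficient when boundary sources and detectors are kept some minimal distance apart. The main tool is an analytic continuation in the radius of the source, which turns exterior sources into fields that focus inside the medium.
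\end{abstract}

\section{Introduction}

Most uniqueness results in inverse transport require angular resolution. The albedo operator has singularities in the angular variable that separate ballistic, singly scattered and multiply scattered particles, and the coefficients are read off from them \cite{CS,SU}. Part of this structure survives if only the sources are resolved in angle \cite{L}. In Optical Tomography, however, neither the sources nor the detectors usually are, and the basic question is whether such diffuse data still identify the medium; see the review \cite{B}.

The known answers are partial. For stationary data, Bal, Langmore and Monard \cite{BLM} reconstruct the low frequencies of the scattering coefficient, up to an error, when the attenuation is known and the coefficients are small. Zhao and Zhong \cite{ZZ} point out that no uniqueness theory is available beyond this linearized regime. Their work and the recent paper \cite{DFRV} establish instability estimates. With time-resolved data, that is, with all modulation frequencies, Bal and Jollivet \cite{BJ} recover the attenuation and the spatial part of the scattering kernel, provided that the phase function is known. Ren, Bal and Hielscher \cite{RBH} observed numerically that modulation reduces the cross-talk between the coefficients. To explain this, Bal and Monard \cite{BM} used the expansions of \cite{BJLM} to reconstruct approximately the low-frequency part of a small scattering coefficient from one large frequency, in a disk with known attenuation and phase function.

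In the present paper we prove exact and global uniqueness at one arbitrary frequency, for both coefficients, in all dimensions, and without smallness or regularity. What we require in exchange is that the distance from the sources and detectors to the medium may vary in a small interval. We also show that infinitely many frequencies determine the entire scattering kernel. To our knowledge, this is the first recovery of an unknown, spatially varying phase function from diffuse data. We then return to sources and detectors on a single surface. There the answer is positive for generic surfaces, and negative for the data used in \cite{BM}.

The method rests on one observation. The field emitted by an isotropic source with polynomial density in the shell $\rho<|x|<r$ is a holomorphic function of $r$. At $r=-\rho$ it becomes a field that converges to the points of the ball $|x|<\rho$. The data therefore determine the response of the medium to such \emph{virtual sources}, placed anywhere. A rapidly oscillating virtual source radiates along a cone of directions. This partial angular resolution is enough to separate the orders of scattering.

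The approximation of virtual sources by real ones plays the role that Runge approximation has in the fractional Calder\'on problem of Ghosh, Salo and Uhlmann \cite{GSU}. It is also related to unique continuation for the normal operator of the X-Ray transform \cite{IM}. These results concern scalar convolution operators and do not apply to a medium with variable attenuation. The idea that intensities recorded at several depths carry directional information is familiar in light-field photography \cite{LD}.

The results are stated in section \ref{sec:statement}. Section \ref{sec:forward} sets up the forward problem, constructs the virtual sources and proves the uniqueness theorems. Section \ref{sec:stab} treats stability. Sections \ref{sec:generic} and \ref{sec:counter} deal with measurements on a single surface.

\section{Statement of the main results}\label{sec:statement}

Let $n\ge2$, let $\Sm$ be the unit sphere of $\Rm^n$, and let $B_r$ be the open ball of radius $r$ centered at the origin. Let $X$ be a bounded open convex set of diameter $\Delta$ that contains the origin. For a frequency $\omega\ge0$ and a compactly supported isotropic source $f$, we consider
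\begin{align}
v\cdot\nabla u+(\sigma(x)+i\omega)u=\int_\Sm k(x,v\cdot v')\,u(x,v')\,dv'+f(x),\qquad (x,v)\in\Rm^n\times\Sm,
\label{eq:transport}
\end{align}
with no radiation coming from infinity. A \emph{medium} is a pair $(\sigma,k)$ satisfying the following.

\begin{hypothesis}\label{hyp}
The functions $\sigma$ on $\Rm^n$ and $k$ on $\Rm^n\times[-1,1]$ are bounded, Borel and nonnegative, and vanish for $x\notin X$. For each $x$, the function $k(x,\cdot)$ is continuous and $\int_\Sm k(x,v\cdot v')\,dv'\le\sigma(x)$.
\end{hypothesis}

The inequality says that absorption is nonnegative. It puts no limit on the optical thickness. We say that the medium has \emph{phase function} $\phi$ if $k(x,\mu)=\kappa(x)\phi(\mu)$, where $\phi\ge0$ is continuous and $\phi(1)>0$.

A \emph{layer} is a set $\{d_1<\dist(x,X)<d_2\}$ with $0\le d_1<d_2<\infty$. We fix a layer $W_0$ for the sources and a layer $W_c$ for the detectors. They may be equal or disjoint, and as thin as we wish. The measurement operator is
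\begin{align}
\Lambda^\omega:L^2(W_0)\to L^2(W_c),\qquad \Lambda^\omega f(x):=\int_\Sm u(x,v)\,dv .
\end{align}
When two media are compared, the objects attached to them carry the indices $1$ and $2$. Our main result is the following.

\begin{theorem}[One frequency]\label{thm:one}
Let $\omega\ge0$, and consider two media with the same phase function. If $\Lambda_1^\omega=\Lambda_2^\omega$, then $\sigma_1=\sigma_2$ and $\kappa_1=\kappa_2$ almost everywhere.
\end{theorem}

\begin{theorem}[Stability]\label{thm:stab}
In the setting of theorem \ref{thm:one}, let $X=B_R$, let $\phi$ be Lipschitz, and let $\sigma_j,\kappa_j$ be Lipschitz on $\Rm^n$ with constant at most $M$. If $\|\Lambda_1^\omega-\Lambda_2^\omega\|\le\delta$ with $0<\delta\le\frac12$, then
\begin{align*}
\|\sigma_1-\sigma_2\|_\infty+\|\kappa_1-\kappa_2\|_\infty\le C\,|\log\delta|^{-\alpha}.
\end{align*}
Here $\alpha>0$ depends only on $n$, and $C$ depends on $n,R,M,\phi,\omega$ and the layers.
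\end{theorem}

With more frequencies, nothing has to be known about the scattering law.

\begin{theorem}[Unknown phase function]\label{thm:kernel}
Let $\Omega\subset[0,\infty)$ be any infinite set. If two media satisfy $\Lambda_1^\omega=\Lambda_2^\omega$ for all $\omega\in\Omega$, then $\sigma_1(x)=\sigma_2(x)$ and $k_1(x,\cdot)=k_2(x,\cdot)$ for almost every $x$.
\end{theorem}

We turn to the boundary measurements of \cite{BLM,BM}. Let $Y\supset\overline X$ be a smooth convex domain with outer normal $\nu$. For $x_0\in\partial Y$, let $u$ solve \eqref{eq:transport} in $Y$ with $f=0$ and with the isotropic incoming condition $u=\delta_{x_0}$. The data are the outgoing currents
\begin{align}
T_Y^\omega(x_0,x_c):=\int_{v\cdot\nu(x_c)>0}u(x_c,v)\,v\cdot\nu(x_c)\,dv,\qquad x_0\ne x_c\in\partial Y .
\end{align}
Let $\mathcal Y$ be the set of such domains whose boundary has positive principal curvatures. Writing $\partial Y=\{h(v)v:v\in\Sm\}$, we identify $\mathcal Y$ with an open subset of $C^\infty(\Sm)$. It is a Baire space.

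\begin{theorem}[Boundary measurements on generic domains]\label{thm:generic}
Let $\Omega\subset(0,\infty)$ be nonempty. Let $\mathcal C$ be a class of media that is a countable union of compact subsets of $C^\infty(\Rm^n)\times C^\infty(\Rm^n\times[-1,1])$. Assume either that all media in $\mathcal C$ have the same phase function, or that $\Omega$ is infinite. Then for every $Y$ in a dense $G_\delta$ subset of $\mathcal Y$, the map $(\sigma,k)\mapsto(T_Y^\omega)_{\omega\in\Omega}$ is injective on $\mathcal C$.
\end{theorem}

The Gevrey media of all orders form such a countable union, since the bounds $|\partial^\beta\sigma|+|\partial^\beta k|\le j^{|\beta|+1}(\beta!)^j$ define a compact set for each $j$. Thus on a generic domain, one nonzero frequency distinguishes \emph{all} Gevrey media with a given phase function. Our last result goes in the other direction.

\begin{theorem}[Non-uniqueness on the disk]\label{thm:counter}
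Let $n=2$, $X=B_{1/2}$, $Y=B_1$ and $\phi\equiv1$. Let $\Omega\subset[0,\infty)$ be finite and nonempty, let $0<\eta<\pi$, and let $q\in\mathbb N$. There are radial media $(\sigma,\kappa_1)$ and $(\sigma,\kappa_2)$, with $\sigma\in C^q(\Rm^2)$ and with $\kappa_1\ne\kappa_2$ arbitrarily small in $L^\infty$, such that
\begin{align*}
T^\omega_{Y,1}(x_0,x_c)=T^\omega_{Y,2}(x_0,x_c)
\end{align*}
for all $\omega\in\Omega$ and all $x_0,x_c\in\partial Y$ at angular distance at least $\eta$.
\end{theorem}

\begin{remark}
The main theorem of \cite{BM} assumes that $\sigma\in C^2$ is known and that $\kappa$ is bounded and small, and it uses only pairs $(x_0,x_c)$ away from the diagonal. By theorem \ref{thm:counter}, no method can give an exact reconstruction in that generality, however large the frequency. Pairs away from the diagonal do suffice in theorem \ref{thm:one}, where the two layers may be at a positive distance from each other. We do not decide whether the complete kernel $T_Y^\omega$, including its values near the diagonal, determines the medium on a prescribed domain such as the disk.
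\end{remark}

\paragraph{Roadmap of proofs:}
Lemma \ref{lem:forward} writes the data as matrix elements of one bounded operator. Proposition \ref{prop:runge} shows that real sources and detectors may be replaced by virtual ones. Proposition \ref{prop:asym} computes the response to oscillating virtual sources. Theorems \ref{thm:one} and \ref{thm:kernel} follow from two different limits in that proposition, and theorem \ref{thm:stab} follows by making each step quantitative. For theorem \ref{thm:generic}, we show that data on a rough surface determine data in a layer, and then apply Baire's theorem. Theorem \ref{thm:counter} is independent of the others. There, weak singularities of $\sigma$ make the linearized problem underdetermined.

\section{Forward theory, virtual sources, and proof of theorems \ref{thm:one} and \ref{thm:kernel}}\label{sec:forward}

\subsection{Forward transport theory}

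Let $\mH=L^2(X\times\Sm)$, with scalar product $(\cdot,\cdot)$ linear in the first argument. Its elements are extended by zero outside $X$. We write $Pf(x,v)=\int_\Rm f(x+tv)\,dt$ for the X-Ray transform, and set
\begin{align*}
E(x,y)=\exp\Big(-\int_{[x,y]}\sigma\Big),\qquad E_\pm(x,v)=\exp\Big(-\int_0^\infty\sigma(x\pm tv)\,dt\Big).
\end{align*}
Scattering and attenuated propagation are the bounded operators on $\mH$ given by
\begin{align*}
K\varphi(x,v)=\int_\Sm k(x,v\cdot v')\varphi(x,v')\,dv',\qquad
L\varphi(x,v)=\int_0^\infty e^{-i\omega t}E(x-tv,x)\varphi(x-tv,v)\,dt .
\end{align*}
Let $L^2_c$ be the space of compactly supported functions in $L^2(\Rm^n)$. For $f\in L^2_c$ and $(x,v)\in X\times\Sm$, define
\begin{align}
G_\pm f(x,v)=\int_0^\infty e^{\pm i\omega t}f(x\pm tv)\,dt,\qquad
Hf(x,v)=\int_\Rm e^{-i\omega t}f(x-tv)\,dt .
\end{align}
These operators do not depend on the medium and are bounded from $L^2(B_r)$ to $\mH$ for every $r$. The field that $f$ emits in vacuum is $G_-f$. The field $Hf=G_-f+G_+f$ also contains a converging part, and we call it the field of the virtual source $f$.

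\begin{lemma}\label{lem:forward}
The operators $I-KL$ and $I-LK$ are invertible, and the norms of their inverses are bounded in terms of $\|\sigma\|_\infty$ and $\Delta$ only. Set
\begin{align}
S=S^{\rm b}+S^{\rm s},\qquad S^{\rm b}=-\sigma E_-,\qquad S^{\rm s}=E_+(I-KL)^{-1}KE_- .
\end{align}
For two media, and for $f,g\in L^2_c$ vanishing on $X$, we have
\begin{align}
\int_{\Rm^n}\int_\Sm(u_1-u_2)\,\overline g\,dv\,dx=\big((S_1-S_2)G_-f,\,G_+g\big).
\label{eq:identity}
\end{align}
\end{lemma}

\begin{proof}
By hypothesis \ref{hyp}, $K=\sqrt\sigma\,\widetilde K\sqrt\sigma$ with $\|\widetilde K\|\le1$. Schur's test on each chord of $X$, with test function $\sqrt\sigma$, gives $\|\sqrt\sigma L\sqrt\sigma\|\le1-e^{-\Delta\|\sigma\|_\infty}$. Hence the series $\sum(KL)^m$ and $\sum(LK)^m$ converge geometrically, uniformly in $\omega\in\Rm$.

After integration along lines, equation \eqref{eq:transport} reads
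\begin{align*}
u(x,v)=\int_0^\infty e^{-i\omega t}E(x-tv,x)\,\big(f(x-tv)+m(x-tv,v)\big)\,dt,\qquad m=Ku .
\end{align*}
Since $X$ is convex, the term containing $f$ equals $E_-G_-f$ on $X\times\Sm$. So there is a unique solution, with $m=(I-KL)^{-1}KE_-G_-f$. By Fubini's theorem, the term containing $m$ contributes $(E_+m,G_+g)=(S^{\rm s}G_-f,G_+g)$ to $\iint u\overline g$.

The contribution of the term containing $f$ differs from its value in vacuum only through pairs of points that lie on a line on opposite sides of $X$. The product $G_-f\,\overline{G_+g}$ is constant on each chord of $X$. The difference is the integral over all chords of this constant times $e^{-P\sigma}-1=-P[\sigma E_-]$. This is $(S^{\rm b}G_-f,G_+g)$.
\end{proof}

\subsection{Virtual sources}

We use two analytic continuations. The first one moves sources away from the medium. Call $\varrho:\Rm^n\to\Rm$ an \emph{exhaustion} if it is convex, tends to $+\infty$ at infinity, is smaller than $1$ on $\overline X$, and is real-analytic in a neighborhood of $\{\varrho\ge1\}$.

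\begin{lemma}\label{lem:outward}
If $\varrho$ is an exhaustion and $\psi$ is a polynomial, the maps $r\mapsto G_\pm(\psi\one_{\{1<\varrho<r\}})\in\mH$ are real-analytic on $[1,\infty)$, endpoint included.
\end{lemma}

\begin{proof}
Let $(x,v)\in\overline X\times\Sm$ and $r\ge1$. By convexity, the equation $\varrho(x\pm tv)=r$ has exactly one root $t_\pm(r,x,v)>0$, and the $t$-derivative is positive there. So $t_\pm$ is real-analytic in all its variables. By compactness, it extends holomorphically in $r$ to a disk around any given $r_0\ge1$, and the disk can be chosen independently of $(x,v)$. It remains to write
\begin{align*}
G_\pm(\psi\one_{\{1<\varrho<r\}})(x,v)=\int_{t_\pm(1,x,v)}^{t_\pm(r,x,v)}e^{\pm i\omega t}\psi(x\pm tv)\,dt
\end{align*}
and to note that the integrand is entire in $t$.
\end{proof}

The second continuation goes around the medium in the complex plane.

\begin{lemma}\label{lem:flip}
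Let $X\subset B_R$, let $\rho>R$, and let $\psi$ be entire on $\mathbb C^n$. There are holomorphic maps $Z_\psi^\pm:\{r\in\mathbb C:|r|>R\}\to\mH$ such that
\begin{align}
Z^\pm_\psi(r)=G_\pm(\psi\one_{B_r\setminus B_\rho})\quad\text{for real }r\ge\rho,\qquad\qquad Z_\psi^\pm(-\rho)=-H(\psi\one_{B_\rho}).
\label{eq:flip}
\end{align}
If $\psi(x)=e^{ix\cdot\xi}$, then $\|Z_\psi^\pm(r)\|\le Ce^{C|\xi|}$ on each annulus $R<|r|<R'$.
\end{lemma}

\begin{proof}
For $(x,v)\in X\times\Sm$, let $y=x-(x\cdot v)v$, so that $|y|<R$. The function
\begin{align*}
t(r)=r\sqrt{1-|y|^2/r^2},
\end{align*}
with the principal branch of the root, is holomorphic and \emph{odd} on $\{|r|>R\}$. For real $r>R$, the line through $x$ with direction $v$ meets $\partial B_r$ at the points $y\pm t(r)v$. Set
\begin{align*}
Z^\pm_\psi(r)(x,v)=\int_{t(\rho)}^{t(r)}e^{-i\omega(x\cdot v\mp t)}\psi(y\pm tv)\,dt .
\end{align*}
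The integrand is entire, so the path is irrelevant and $Z_\psi^\pm$ is holomorphic. The first identity in \eqref{eq:flip} is the definition of $G_\pm$. At $r=-\rho$, the integral runs from $t(\rho)$ to $-t(\rho)$, that is, backwards over the whole chord of $B_\rho$. This is the second identity. The bound follows from $|t(r)|\le\sqrt2\,|r|$.
\end{proof}

\begin{proposition}\label{prop:runge}
For every layer $W$ and either sign, the closure $\mathcal V$ of $G_\pm L^2(W)$ in $\mH$ contains $Hf$ for all $f\in L^2_c$.
\end{proposition}

\begin{proof}
Choose a convex polytope $\{x:x\cdot\nu_j\le c_j,\ 1\le j\le j_0\}$ that contains $\overline X$ in its interior and whose boundary lies in $W$. For large $p$, the function $\varrho(x)=\sum_je^{p(x\cdot\nu_j-c_j)}$ is an exhaustion and $\{1\le\varrho\le2\}\subset W$. For a polynomial $\psi$, the analytic map of lemma \ref{lem:outward} takes values in $\mathcal V$ for $1\le r\le2$, and hence for all $r\ge1$. Polynomials are dense in $L^2$ of a bounded set. Therefore $G_\pm f\in\mathcal V$ for all $f\in L^2_c$ supported in $\{\varrho\ge1\}$.

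Now choose $R$ with $\{\varrho\le1\}\subset B_R$, and let $\rho>R$. We have just shown that $Z_\psi^\pm(r)\in\mathcal V$ for real $r\ge\rho$. The same then holds on the connected set $\{|r|>R\}$, and in particular $H(\psi\one_{B_\rho})\in\mathcal V$. We conclude by density of polynomials, since $\rho$ is arbitrarily large.
\end{proof}

Define the \emph{virtual data} $\mB=\mB^{\rm b}+\mB^{\rm s}$ by
\begin{align*}
\mB^{\rm b}(f,g)=(S^{\rm b}Hf,Hg),\qquad \mB^{\rm s}(f,g)=(S^{\rm s}Hf,Hg),\qquad f,g\in L^2_c .
\end{align*}
By \eqref{eq:identity} and proposition \ref{prop:runge}, at each frequency we have
\begin{align}
\Lambda_1^\omega=\Lambda_2^\omega\quad\Longrightarrow\quad\mB_1=\mB_2 .
\label{eq:virtual}
\end{align}

\subsection{Oscillating virtual sources}

Fix $\zeta\in\Sm$ and $c\in[0,1)$. In this paragraph, limits are taken as $\lambda\to\infty$ with $\omega/\lambda\to c$. This includes the case of a fixed $\omega$, with $c=0$. Let $dm$ be the uniform probability measure on $\Sm_{\zeta,c}=\{v\in\Sm:v\cdot\zeta=c\}$, and let
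\begin{align*}
\gamma_c=2\pi\,|\Sm^{n-2}|\,(1-c^2)^{\frac{n-3}2},
\end{align*}
where $\Sm^{n-2}$ is the unit sphere of $\Rm^{n-1}$ and $|\Sm^0|=2$.

\begin{lemma}\label{lem:cone}
Let $F$ be a continuous map from $\Sm\times\Rm$ to a Banach space, with $\|F(v,\tau)\|\le C_F(1+|\tau|)^{-3}$. Then
\begin{align*}
\lambda\int_\Sm F(v,\omega-\lambda v\cdot\zeta)\,dv\ \longrightarrow\ \frac{\gamma_c}{2\pi}\int_{\Sm_{\zeta,c}}\int_\Rm F(v,\tau)\,d\tau\,dm(v).
\end{align*}
If $\omega$ is fixed and $F(\cdot,\tau)$ is Lipschitz with constant $C_F(1+|\tau|)^{-3}$, the error is at most $CC_F/\lambda$ for $\lambda\ge1+4\omega$.
\end{lemma}

\begin{proof}
Write $v=z\zeta+\sqrt{1-z^2}\,e$ with $e\in\Sm\cap\zeta^\perp$, so that $dv=(1-z^2)^{\frac{n-3}2}dz\,de$. The region $|z|>\frac{1+c}2$ contributes $O(C_F\lambda^{-2})$. In the remaining region, substitute $z=(\omega-\tau)/\lambda$ and use dominated convergence. In the Lipschitz case, replacing $z$ by $0$ changes the integrand by at most $CC_F\lambda^{-1}(1+|\tau|)^{-2}$, and extending the $\tau$-integral to $\Rm$ costs $O(C_F\lambda^{-2})$.
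\end{proof}

Let $a\in C_c^\infty(X)$ be real, and fix a real $b\in C_c^\infty(\Rm^n)$ equal to $1$ on $X$. Put $a_\lambda=e^{-i\lambda\zeta\cdot x}a$ and $b_\lambda=e^{-i\lambda\zeta\cdot x}b$.

\begin{proposition}\label{prop:asym}
For every medium,
\begin{align}
\lambda\,\mB^{\rm b}(a_\lambda,b_\lambda)&\to-\gamma_c\int_Xa(x)\int_{\Sm_{\zeta,c}}\big(1-e^{-P\sigma(x,v)}\big)\,dm(v)\,dx,\label{eq:asymb}\\
\lambda^2\,\mB^{\rm s}(a_\lambda,b_\lambda)&\to\gamma_c^2\int_Xa(x)\iint_{\Sm_{\zeta,c}\times\Sm_{\zeta,c}}k(x,v\cdot v')E_+(x,v)E_-(x,v')\,dm(v)\,dm(v')\,dx.\label{eq:asyms}
\end{align}
For fixed $\omega$ and media as in theorem \ref{thm:stab}, both errors are at most $C\lambda^{-1/2}\|a\|_{C^4}$ for $\lambda\ge1+4\omega$, uniformly in $\zeta$.
\end{proposition}

\begin{proof}
We have
\begin{align*}
Ha_\lambda(x,v)=e^{-i\lambda\zeta\cdot x}A_a(x,v,\omega-\lambda v\cdot\zeta),\qquad A_a(x,v,\tau):=\int_\Rm e^{-i\tau t}a(x-tv)\,dt,
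\end{align*}
and likewise for $b$. Integration by parts gives $|A_a|+|\nabla_vA_a|\le C\|a\|_{C^4}(1+|\tau|)^{-3}$ for $x\in X$. Since $ab=a$, Fourier inversion and Plancherel's formula give
\begin{align}
\int_\Rm A_a\,d\tau=2\pi a(x),\qquad\int_\Rm A_b\,d\tau=2\pi,\qquad\int_\Rm A_a\overline{A_b}\,d\tau=2\pi Pa(x,v),\qquad x\in X.
\label{eq:Aint}
\end{align}
Translations are continuous in $L^2$, so $v\mapsto E_\pm(\cdot,v)$ is continuous with values in $L^2(X)$. The same is true of $\mu\mapsto k(\cdot,\mu)$, by dominated convergence. As all these functions are bounded, the maps $F$ used below are continuous.

\emph{Ballistic part.} Apply lemma \ref{lem:cone} to $F(v,\tau)=\int_X\sigma E_-A_a\overline{A_b}\,dx$. This gives \eqref{eq:asymb}, because for each $v$,
\begin{align*}
\int_X\sigma E_-\,Pa\,dx=\int_{v^\perp}(1-e^{-P\sigma})\,Pa\,dy=\int_Xa\,(1-e^{-P\sigma})\,dx .
\end{align*}

\emph{Single scattering.} Since $K$ is self-adjoint and $(I-KL)^{-1}K=K+K(I-LK)^{-1}LK$, we have
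\begin{align}
\mB^{\rm s}(a_\lambda,b_\lambda)=(KE_-Ha_\lambda,\,E_+Hb_\lambda)+\big((I-LK)^{-1}LKE_-Ha_\lambda,\,KE_+Hb_\lambda\big).
\label{eq:split}
\end{align}
Apply lemma \ref{lem:cone} in the space $C(\Sm;L^2(X))$, taking for $F(v',\tau)$ the function $(x,v)\mapsto k(x,v\cdot v')E_-(x,v')A_a(x,v',\tau)$. We obtain, in that space,
\begin{align}
\lambda e^{i\lambda\zeta\cdot x}KE_-Ha_\lambda\ \to\ \varphi(x,v):=\gamma_c\,a(x)\int_{\Sm_{\zeta,c}}k(x,v\cdot v')E_-(x,v')\,dm(v').
\label{eq:first}
\end{align}
Moreover $\lambda\int_\Sm\sup_{x\in X}|Hb_\lambda(x,v)|\,dv$ is bounded. Hence $\lambda^2$ times the first term of \eqref{eq:split} equals
\begin{align*}
\lambda\int_\Sm\int_X\varphi(x,v)\,E_+(x,v)\,\overline{A_b(x,v,\omega-\lambda v\cdot\zeta)}\,dx\,dv+o(1).
\end{align*}
By lemma \ref{lem:cone} and \eqref{eq:Aint}, this tends to the right-hand side of \eqref{eq:asyms}.

\emph{Multiple scattering.} We have $\|KE_+Hb_\lambda\|\le C/\lambda$. By lemma \ref{lem:forward} and \eqref{eq:first}, $\lambda^2$ times the second term of \eqref{eq:split} is at most $C\|L(e^{-i\lambda\zeta\cdot x}\varphi)\|+o(1)$ in absolute value. Now
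\begin{align}
|L(e^{-i\lambda\zeta\cdot x}\varphi)(x,v)|=\Big|\int_0^\Delta e^{-it(\omega-\lambda v\cdot\zeta)}E(x-tv,x)\,\varphi(x-tv,v)\,dt\Big| .
\label{eq:RL}
\end{align}
This is bounded, and it tends to zero whenever $v\cdot\zeta\ne c$, by the Riemann--Lebesgue lemma. So its norm in $\mH$ tends to zero, which proves \eqref{eq:asyms}.

\emph{Rates.} For Lipschitz media, each use of lemma \ref{lem:cone} has an error $O(\|a\|_{C^4}/\lambda)$. One integration by parts bounds \eqref{eq:RL} by $C\|a\|_{C^1}(1+|\omega-\lambda v\cdot\zeta|)^{-1}$, whose norm in $\mH$ is at most $C\|a\|_{C^1}\lambda^{-1/2}$.
\end{proof}

We now average over the axis $\zeta$. Let $dQ$ be the Haar probability measure on $O(n)$, and define
\begin{align*}
w(x,\mu)=\int_{O(n)}E_+(x,Qv)\,E_-(x,Qv')\,dQ,\qquad\text{where } v\cdot v'=\mu .
\end{align*}
This does not depend on the choice of $v,v'$. We have $e^{-2\Delta\|\sigma\|_\infty}\le w\le1$, and $w(x,\cdot)$ is continuous because translations are continuous in $L^2(O(n))$. Replace $\zeta$ by $Q\zeta$ in the right-hand sides of \eqref{eq:asymb} and \eqref{eq:asyms}, and integrate in $Q$. They become $-\gamma_c\int aN$ and $\gamma_c^2\int aM^c$, where
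\begin{align}
N(x)&=\frac1{|\Sm|}\int_\Sm\big(1-e^{-P\sigma(x,v)}\big)\,dv,\label{eq:N}\\
M^c(x)&=\frac1{|\Sm^{n-2}|}\int_{\Sm^{n-2}}(kw)\big(x,\,c^2+(1-c^2)e_1\big)\,de .\label{eq:M}
\end{align}
Here $e_1$ is the first coordinate of $e$. It is important that the weight $w$ does not depend on $c$.

\subsection{Proof of theorems \ref{thm:one} and \ref{thm:kernel}}

\begin{proof}[Proof of theorem \ref{thm:one}]
By \eqref{eq:virtual}, $\mB_1=\mB_2$. We keep $\omega$ fixed and let $\lambda\to\infty$. By \eqref{eq:asyms}, $\lambda\mB_j^{\rm s}(a_\lambda,b_\lambda)\to0$. Hence the limits in \eqref{eq:asymb} are the same for both media, for all $\zeta$ and $a$, and $N_1=N_2$ a.e.\ in $X$.

The map $\sigma\mapsto N$ is strictly monotone. Indeed, with $p=\sigma_1-\sigma_2$, the mean value theorem and the Fourier slice theorem \cite{N} give
\begin{align}
\begin{split}
\int_Xp\,(N_1-N_2)\,dx&=\frac1{|\Sm|}\int_\Sm\int_{v^\perp}Pp\,\big(e^{-P\sigma_2}-e^{-P\sigma_1}\big)\,dy\,dv\\
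&\ge\frac1C\int_\Sm\int_{v^\perp}|Pp|^2\,dy\,dv=\frac1{C'}\int_{\Rm^n}\frac{|\hat p(\xi)|^2}{|\xi|}\,d\xi .
\end{split}
\label{eq:mono}
\end{align}
Thus $\sigma_1=\sigma_2$. So far we have not used the phase function.

It follows that $\mB_1^{\rm b}=\mB_2^{\rm b}$ and $w_1=w_2$, and therefore $\mB_1^{\rm s}=\mB_2^{\rm s}$. By \eqref{eq:asyms}, $M_1^0=M_2^0$ a.e. Finally,
\begin{align}
M_j^0=\kappa_j\Phi_j,\qquad\Phi_j(x):=\frac1{|\Sm^{n-2}|}\int_{\Sm^{n-2}}\phi(e_1)\,w_j(x,e_1)\,de\ \ge\ \frac1C .
\label{eq:Phi}
\end{align}
Since $\Phi_1=\Phi_2$, we get $\kappa_1=\kappa_2$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:kernel}]
The operators $L$ and $G_\pm$ are entire in $\omega$, and $I-KL$ is invertible for real $\omega$. So the right-hand side of \eqref{eq:identity} is real-analytic in $\omega\in\Rm$. If $\Omega$ is bounded, it has an accumulation point, and the data agree at all frequencies. In all cases they agree along a sequence $\omega_l\to\infty$.

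As in the previous proof, $\sigma_1=\sigma_2$, and $\mB_1^{\rm s}=\mB_2^{\rm s}$ at each $\omega_l$. For rational $c\in(0,1)$, apply \eqref{eq:asyms} with $\lambda=\omega_l/c$. We obtain $M_1^c=M_2^c$ a.e. Hence, for almost every $x$, the continuous function $F(t)=((k_1-k_2)w)(x,1-2t)$ on $[0,1]$ satisfies
\begin{align*}
\int_{\Sm^{n-2}}F\big(\tfrac z2(1-e_1)\big)\,de=0
\end{align*}
for a dense set of $z=1-c^2$, and thus for all $z\in[0,1]$. If $n=2$, this reads $F(0)+F(z)=0$, so $F=0$. If $n\ge3$, it reads
\begin{align*}
\int_0^z(z-t)^{\frac{n-4}2}\,t^{\frac{n-4}2}F(t)\,dt=0,\qquad0<z<1 .
\end{align*}
Fractional integration of order $\frac{n-2}2$ is injective on $L^1(0,1)$, so again $F=0$. Since $w>0$, we conclude that $k_1(x,\cdot)=k_2(x,\cdot)$.
\end{proof}

\section{Proof of theorem \ref{thm:stab}}\label{sec:stab}

Put $\eps=|\log\delta|^{-1}$. The coefficients are bounded in terms of $M$ and $R$, so we may assume that $\eps$ is small.

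\subsection{Stability of the virtual data}

The layers are now spherical shells. Choose nondegenerate intervals $[\rho_0,\rho_0']$ and $[\rho_c,\rho_c']$ of radii belonging to $W_0$ and $W_c$, and choose $R'>\max(\rho_0',\rho_c')$. Let $\psi=e^{ix\cdot\xi}$ and $\psi'=e^{ix\cdot\xi'}$ with $\xi,\xi'\in\Rm^n$. Define $Z^-_\psi$ by lemma \ref{lem:flip} with $\rho=\rho_0$, and $Z^+_{\psi'}$ with $\rho=\rho_c$. The function
\begin{align*}
F(r,r')=\big((S_1-S_2)Z^-_\psi(r),\,Z^+_{\psi'}(\overline{r'})\big)
\end{align*}
is holomorphic for $r,r'$ in the annulus $\{R<|r|<R'\}$, where it is bounded by $Ce^{C(|\xi|+|\xi'|)}$. By \eqref{eq:identity}, it is bounded by $C\delta$ on $[\rho_0,\rho_0']\times[\rho_c,\rho_c']$.

We use the two-constants theorem \cite{R}. It states that if a holomorphic function on a bounded plane domain is bounded by $M_0$, and by $m_0\le M_0$ on a segment inside the domain, then at a given point it is bounded by $m_0^\theta M_0^{1-\theta}$. The exponent $\theta>0$ depends only on the domain, the segment and the point. Applying this in $r$ and then in $r'$, and evaluating at $(-\rho_0,-\rho_c)$, we get for some $\theta>0$
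\begin{align}
\big|(\mB_1-\mB_2)(\psi\one_{B_{\rho_0}},\psi'\one_{B_{\rho_c}})\big|\le C\min\big(1,\ \delta^\theta e^{C(|\xi|+|\xi'|)}\big)\le C\eps\,(1+|\xi|+|\xi'|).
\label{eq:holder}
\end{align}
The bound by a constant holds because $S_j$ and $H$ are bounded. The last inequality follows by distinguishing whether or not $C(|\xi|+|\xi'|)\le\frac\theta2|\log\delta|$.

Choose the cutoff $b$ with support in $B_{\rho_c}$. Write $a_\lambda=a_\lambda\one_{B_{\rho_0}}$ and $b_\lambda=b_\lambda\one_{B_{\rho_c}}$, expand $a$ and $b$ in Fourier integrals, and use \eqref{eq:holder}. Since $\int(1+|\xi|)|\hat a|\,d\xi\le C\|a\|_{C^{n+2}}$, this yields
\begin{align}
|(\mB_1-\mB_2)(a_\lambda,b_\lambda)|\le C\lambda\eps\,\|a\|_{C^{n+2}},\qquad\lambda\ge1 .
\label{eq:Bstab}
\end{align}

\subsection{Stability of the coefficients}

We need an elementary interpolation inequality. If a real function $F$ is bounded and Lipschitz on $X$, with given constants, then
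\begin{align}
\Big|\int aF\Big|\le s\,\|a\|_{C^{n+2}}\ \text{ for all real }a\in C_c^\infty(X)\quad\Longrightarrow\quad\|F\|_{L^\infty(X)}\le Cs^{\frac1{2n+3}} .
\label{eq:interp}
\end{align}
To see this, note that $|F|\ge\frac12\|F\|_\infty$ on a ball in $X$ of radius comparable to $\|F\|_\infty$, and test with a bump function on that ball. The functions $N_j$, $M_j^0$ and $\sigma_j$ are bounded and Lipschitz in terms of the a priori data.

Proposition \ref{prop:asym} and \eqref{eq:Bstab}, averaged over $\zeta$, give
\begin{align*}
\Big|\int a\,(N_1-N_2)\Big|\le C\big(\lambda^2\eps+\lambda^{-1/2}\big)\|a\|_{C^{n+2}} .
\end{align*}
With $\lambda=\eps^{-2/5}$, inequality \eqref{eq:interp} bounds $\|N_1-N_2\|_{L^\infty(X)}$ by a positive power of $\eps$. By \eqref{eq:mono} and the Cauchy--Schwarz inequality in Fourier variables,
\begin{align*}
\Big|\int a\,(\sigma_1-\sigma_2)\Big|\le C\|N_1-N_2\|_{L^\infty(X)}^{1/2}\|a\|_{C^1}.
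\end{align*}
A second use of \eqref{eq:interp} gives $\|\sigma_1-\sigma_2\|_\infty\le C\eps^\beta$, where $\beta>0$ depends only on $n$.

Consequently $|(\mB_1^{\rm b}-\mB_2^{\rm b})(a_\lambda,b_\lambda)|\le C\eps^\beta\|a\|_\infty$ and $\|\Phi_1-\Phi_2\|_\infty\le C\eps^\beta$. We subtract the ballistic parts in \eqref{eq:Bstab} and use the quantitative form of \eqref{eq:asyms}:
\begin{align*}
\Big|\int a\,(M_1^0-M_2^0)\Big|\le C\big(\lambda^3\eps+\lambda^2\eps^\beta+\lambda^{-1/2}\big)\|a\|_{C^{n+2}} .
\end{align*}
Take for $\lambda$ a small positive power of $1/\eps$. Then \eqref{eq:interp} bounds $\|M_1^0-M_2^0\|_{L^\infty(X)}$ by a positive power of $\eps$, and \eqref{eq:Phi} gives the same type of bound for $\|\kappa_1-\kappa_2\|_\infty$. \qed

\section{Proof of theorem \ref{thm:generic}}\label{sec:generic}

\subsection{The exterior kernels}

Write $\widehat z=z/|z|$ and $\mE(x,y)=e^{-i\omega|x-y|}E(x,y)|x-y|^{1-n}$. Let $p,q$ be smooth functions on $\Sm$, and let $x\ne y$ lie outside $\overline X$. For the source $q(v)\delta_y$, the proof of lemma \ref{lem:forward} shows that $\int p(v)u(x,v)\,dv$ equals
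\begin{align}
\begin{split}
(pq)(\widehat{x-y})\,\mE(x,y)&+\int_Xp(\widehat{x-z})\,\mE(x,z)\,k(z,\widehat{x-z}\cdot\widehat{z-y})\,\mE(z,y)\,q(\widehat{z-y})\,dz\\
&+\int_{X\times\Sm}\widetilde m_x\ L(I-KL)^{-1}m_y\ dz\,dv,
\end{split}
\label{eq:kernel}
\end{align}
where
\begin{align*}
m_y(z,v)=k(z,v\cdot\widehat{z-y})\,\mE(z,y)\,q(\widehat{z-y}),\qquad\widetilde m_x(z,v)=k(z,v\cdot\widehat{x-z})\,\mE(x,z)\,p(\widehat{x-z}).
\end{align*}
For two smooth media, let $U^\omega(x,y)$ be the difference of the expressions \eqref{eq:kernel} when $p=q=1$. Let $J^\omega_{ab}(x,y)$ be the difference when $p=v_a$ and $q=v_b$, for $1\le a,b\le n$.

The ballistic terms cancel near the diagonal, and $m_y,\widetilde m_x$ are smooth functions of $y,x$ with values in $\mH$. Hence $U^\omega$ and the matrix $J^\omega$ are smooth on $(\Rm^n\setminus\overline X)^2$. They depend continuously on the pair of media in the $C^\infty$ topologies. Outside $\overline X$, the function $E(\cdot,z)$ is locally constant along rays issued from $z$, so that $\nabla_x\cdot(\widehat{x-z}\,\mE(x,z))=-i\omega\mE(x,z)$ for $x\ne z$. This remains true if $\mE$ is multiplied by a function of $\widehat{x-z}$. Using it in both variables, we find
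\begin{align}
\sum_{a,b}\partial_{x_a}\partial_{y_b}J^\omega_{ab}=\omega^2U^\omega .
\label{eq:div}
\end{align}
The incoming condition $u=\delta_{x_0}$ on $\partial Y$ amounts to the source $-\nu(x_0)\cdot v\,\delta_{x_0}$ in the incoming directions. The other directions miss $X$. Therefore
\begin{align}
(T^\omega_{Y,1}-T^\omega_{Y,2})(x_0,x_c)=-\nu(x_c)\cdot J^\omega(x_c,x_0)\,\nu(x_0).
\label{eq:TJ}
\end{align}

Let $h\in C^1(\Sm)$ be positive and such that $\Sigma_h=\{h(v)v:v\in\Sm\}$ is disjoint from $\overline X$. We say that $h$ \emph{separates} a pair of media if the right-hand side of \eqref{eq:TJ} is nonzero for some $\omega\in\Omega$ and some $x_0,x_c\in\Sigma_h$. We say that the pair is \emph{flat} on $\Sigma_h$ if $J^\omega$ and all its derivatives vanish on $\Sigma_h\times\Sigma_h$ for all $\omega\in\Omega$.

\begin{lemma}\label{lem:flat}
If $h\in\mathcal Y$ is real-analytic, then no pair of distinct media in $\mathcal C$ is flat on $\Sigma_h$.
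\end{lemma}

\begin{proof}
The gauge function $\varrho(x)=|x|/h(\widehat x)$ is an exhaustion. Consider a flat pair and $\omega\in\Omega$. Since $\omega\ne0$, equation \eqref{eq:div} shows that $U^\omega$ vanishes to infinite order on $\Sigma_h\times\Sigma_h$. So for polynomials $\psi,\psi'$, the function
\begin{align*}
(r,r')\mapsto\int_{1<\varrho(x)<r'}\int_{1<\varrho(y)<r}U^\omega(x,y)\,\psi(y)\,\overline{\psi'(x)}\,dy\,dx
\end{align*}
vanishes to infinite order at $(1,1)$. By \eqref{eq:identity} and lemma \ref{lem:outward}, it is real-analytic on $[1,\infty)^2$, so it is zero. Hence $U^\omega=0$ on $\{\varrho>1\}^2$. The set $\{\varrho>1\}$ contains a layer, on which $U^\omega$ is the kernel of $\Lambda_1^\omega-\Lambda_2^\omega$. By theorem \ref{thm:one} or theorem \ref{thm:kernel}, the media coincide.
\end{proof}

\begin{lemma}\label{lem:rough}
Let $h\in C^2(\Sm)$, and assume that $\Sigma_h$ contains no regular $C^\infty$ arc. Then $h$ separates every pair that is not flat on $\Sigma_h$.
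\end{lemma}

\begin{proof}
Let $V$ be a smooth real vector field, defined near $\Sigma_h$ and tangent to it. Its integral curves through points of $\Sigma_h$ are smooth and stay in $\Sigma_h$. Hence $V=0$ on $\Sigma_h$. Next, a smooth real function that vanishes on $\Sigma_h$ has zero gradient there, since otherwise $\Sigma_h$ would locally be a smooth hypersurface. By induction, all derivatives of $V$ vanish on $\Sigma_h$. Taking real and imaginary parts, the same holds for complex fields.

Suppose that $h$ does not separate a pair. For fixed $y\in\Sigma_h$, apply the above to $V=J^\omega(\cdot,y)\nu(y)$. We get $\partial_x^\beta J^\omega(x,y)\nu(y)=0$ on $\Sigma_h\times\Sigma_h$ for all $\beta$. Now fix $x\in\Sigma_h$ and apply it to each row of $\partial_x^\beta J^\omega(x,\cdot)$. This shows that the pair is flat.
\end{proof}

\subsection{The category argument}

The set of pairs of distinct media in $\mathcal C$ is a countable union of compact sets. Let $\mathcal K$ be one of them. Separation is an open condition in the pair and in $h\in C^1(\Sm)$ jointly. So the set $\mathcal O$ of all $h$ that separate every pair in $\mathcal K$ is open in $C^1(\Sm)$. By Baire's theorem, it suffices to show that $\mathcal O\cap\mathcal Y$ is dense in $\mathcal Y$.

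Let $l\ge2$, and let $\mathcal U$ be a small open ball of $C^l(\Sm)$ centered at an element of $\mathcal Y$. We must find a smooth function in $\mathcal U\cap\mathcal O$. Choose a real-analytic $h_1\in\mathcal U$. By lemma \ref{lem:flat}, no pair in $\mathcal K$ is flat on $\Sigma_{h_1}$. Non-flatness is also an open condition in the pair and in $h$. By compactness of $\mathcal K$, no pair in $\mathcal K$ is flat on $\Sigma_h$ when $h$ is close enough to $h_1$.

By lemma \ref{lem:app} in the appendix, we can choose such an $h_2\in\mathcal U$ for which $\Sigma_{h_2}$ contains no regular smooth arc. Lemma \ref{lem:rough} gives $h_2\in\mathcal O$. Thus $\mathcal U\cap\mathcal O$ is a nonempty open subset of $C^l(\Sm)$, and it contains a smooth function. \qed

\section{Proof of theorem \ref{thm:counter}}\label{sec:counter}

We give $\sigma$ weak singularities on several small circles. High derivatives of the data then select the rays tangent to these circles, and behave like the angularly resolved data of \cite{SU}. Each circle allows a separate annulus of $\kappa$ to control the data. With more circles than equations, the problem is underdetermined.

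\subsection{Construction of the attenuation}

Identify $\Rm^2$ with $\mathbb C$, and let $\mJ=[\pi,2\pi-\eta]$. Let $\mathbf c(t)\in\Rm^N$ be the list of the real and imaginary parts of $e^{-i\omega t}$, $\omega\in\Omega$, omitting the imaginary part if $\omega=0$. Its components form a basis of solutions of a linear differential equation of order $N$. There is $t_0>0$ such that
\begin{align}
\mathbf c(t_1),\dots,\mathbf c(t_N)\ \text{ are linearly independent for distinct }t_1,\dots,t_N\in[2,2+t_0].
\label{eq:cheb}
\end{align}
Otherwise, Rolle's theorem and compactness would produce a nonzero solution vanishing to order $N$ at $t=2$.

For $0<\rho<r<1$, the segment from $re^{i\theta}$ to the boundary point $1$ is tangent to $\partial B_\rho$ exactly when $\theta=\pm\psi_\rho(r)$, where
\begin{align*}
\psi_\rho(r)=\arccos\rho+\arccos(\rho/r),\qquad\psi_\rho'(r)=\frac{\rho}{r\sqrt{r^2-\rho^2}} .
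\end{align*}
For small $\rho$, the function $2\psi_\rho$ maps a compact interval $I_\rho\subset(\rho,\rho/\sin\frac\eta4)$ diffeomorphically onto $\mJ$. Put $\rho_{N+2}=\min(\frac14,\frac{t_0}2)$. Choose successively $\rho_{N+1},\dots,\rho_1$ such that $I_m:=I_{\rho_m}\subset(\rho_m,\rho_{m+1})$. Write $\psi_m=\psi_{\rho_m}$ and $I=I_1\cup\dots\cup I_{N+1}$. Since $\psi_\rho'$ is strictly increasing in $\rho$, for $i,j\le m$ we have the alternative
\begin{align}
\text{on $I_m$, each function $\pm\psi_i\pm\psi_j$ is identically zero or has no critical point.}
\label{eq:alt}
\end{align}

Let $s\ge q+2$ be an even integer. Let $\sigma_0\in C_c^\infty(B_{1/2})$ be radial, nonnegative and equal to $1$ on $B_{1/4}$. For $\eps\in(0,1)$ to be chosen, set
\begin{align*}
\sigma(x)=\sigma_0(x)+\sum_{j=1}^{N+1}\eps_j\,(\rho_j^2-|x|^2)_+^{s-3/2},\qquad\eps_j=\eps^{N+1-j}.
\end{align*}
Then $\sigma\in C^q$. We take $\kappa=\kappa(r)$ in the real space $L^\infty(I)$, extended by zero.

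The ballistic part of $T^\omega_Y$ does not depend on $\kappa$. The scattered part is an even, $2\pi$-periodic function $D=\sum_{p\ge1}D_p$ of the angle $\Theta$ from $x_0$ to $x_c$. By \eqref{eq:kernel}, with $*$ denoting convolution on the circle,
\begin{align}
D_p=\int_{I^p}A(r_1,\cdot)*\mE(r_1,r_2,\cdot)*\dots*\mE(r_{p-1},r_p,\cdot)*A(r_p,\cdot)\ \prod_{i=1}^p\kappa(r_i)\,r_i\,dr_i .
\label{eq:Dp}
\end{align}
Here $\mE(r,r',\theta)=\mE(re^{i\theta},r')$, and
\begin{align*}
A(r,\theta)=\mE(re^{i\theta},1)\,\frac{1-r\cos\theta}{|1-re^{i\theta}|}.
\end{align*}

Let $r\in I_m$, and consider the integral of the $j$th term of $\sigma$ over the segment $[re^{i\theta},1]$. If $j>m$, the segment starts inside $B_{\rho_j}$ and leaves it transversally, so the integral is smooth in $(r,\theta)$. If $j\le m$, it vanishes for $|\theta|\le\psi_j(r)$. For $\psi_j(r)\le|\theta|\le\pi$, it equals $C_s\eps_j(\rho_j^2-d^2)^{s-1}$, where $C_s>0$ and $d$ is the distance from the line to the origin. We have $\partial_\theta d\ne0$ at $\theta=\pm\psi_j(r)$. So $A(r,\cdot)$ is even, piecewise smooth and of class $C^{s-2}$, and its derivative of order $s-1$ jumps at these points. Therefore
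\begin{align}
\partial_\theta^sA(r,\cdot)=\sum_{j\le m}\eps_j\,\alpha_j(r)\,e^{-i\omega\ell_j(r)}\big(\delta_{\psi_j(r)}+\delta_{-\psi_j(r)}\big)+A^\flat(r,\cdot),\qquad\ell_j(r)=|1-re^{i\psi_j(r)}| .
\label{eq:dA}
\end{align}
The function $A^\flat$ is bounded, and continuous away from the curves $\theta=\pm\psi_j(r)$. The functions $\alpha_j$ are real, continuous and independent of $\omega$. They depend on $\eps$ only through the factor $E$, so $|\alpha_j|$ is bounded above and away from zero uniformly in $\eps$.

\subsection{The data map and its linearization}

Let $\mathfrak D(\kappa):\mJ\to\Rm^N$ be the list of the real and imaginary parts of $D$ for $\omega\in\Omega$, ordered as in $\mathbf c$.

\begin{proposition}\label{prop:fredholm}
The map $\mathfrak D$ is analytic from a neighborhood of $0$ in $L^\infty(I)$ to $W^{2s,\infty}(\mJ;\Rm^N)$. For small $\eps$, the restriction of $\mathfrak D'(0)$ to $L^\infty(I_1\cup\dots\cup I_N)$ is a Fredholm operator.
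\end{proposition}

\begin{proof}
To compute $\partial_\Theta^{2s}D_p$, we put $s$ derivatives on each factor $A$ in \eqref{eq:Dp} and use \eqref{eq:dA}.

\emph{Single scattering.} A product of two Dirac masses contributes the push-forward of the measure
\begin{align*}
\eps_i\eps_j\,\alpha_i\alpha_j\,e^{-i\omega(\ell_i+\ell_j)}\,\kappa\,r\,dr\quad\text{on }I_m,\qquad i,j\le m,
\end{align*}
by one of the maps $\pm\psi_i\pm\psi_j$ modulo $2\pi$. By \eqref{eq:alt}, this push-forward is either supported at $\Theta=0$, which is outside $\mJ$, or has a density bounded by $C\eps_i\eps_j\|\kappa\|_{L^\infty(I_m)}$.

The terms containing $A^\flat$ have the form $\int_I\kappa(r)F(r,\Theta)\,dr$ with $F$ bounded. By \eqref{eq:alt}, at each $\Theta\in\mJ$ the function $F(r,\cdot)$ is continuous for all but finitely many $r$. Hence $\Theta\mapsto F(\cdot,\Theta)$ is continuous from $\mJ$ to $L^1(I)$. By the Arzel\`a--Ascoli theorem, these terms define a compact operator from $L^\infty(I)$ to $L^\infty(\mJ)$.

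Now let $\kappa=0$ on $I_{N+1}$. For $m\le N$, write $\kappa(r)=\eps_m^{-2}f_m(2\psi_m(r))$ on $I_m$, with $f_m\in L^\infty(\mJ)$. The products of Dirac masses with $(i,j)\ne(m,m)$ then define an operator of norm $O(\eps)$ acting on $(f_1,\dots,f_N)$. For $i=j=m$, only the map $2\psi_m$ contributes on $\mJ$, because $-2\psi_m$ takes values in $[\eta,\pi]$ modulo $2\pi$. So, up to a compact operator and an operator of norm $O(\eps)$,
\begin{align}
\partial_\Theta^{2s}\,\mathfrak D'(0)\kappa\,(\Theta)=\sum_{m=1}^Nf_m(\Theta)\,\frac{r_m\,\alpha_m(r_m)^2}{2\psi_m'(r_m)}\ \mathbf c\big(2\ell_m(r_m)\big),
\label{eq:main}
\end{align}
where $r_m=r_m(\Theta)\in I_m$ solves $2\psi_m(r_m)=\Theta$. We have
\begin{align*}
\ell_m(r_m)^2=1+r_m^2-2r_m\cos(\Theta/2),\qquad\cos(\Theta/2)\le0,\qquad r_1<\dots<r_N<t_0/2 .
\end{align*}
Thus the numbers $2\ell_m(r_m)$ are distinct and lie in $[2,2+t_0]$. By \eqref{eq:cheb} and compactness of $\mJ$, the right-hand side of \eqref{eq:main} is an invertible operator on $L^\infty(\mJ;\Rm^N)$, whose inverse is bounded uniformly in $\eps$. So $\partial_\Theta^{2s}\mathfrak D'(0)$ is Fredholm on $L^\infty(I_1\cup\dots\cup I_N)$ for small $\eps$. Since $\partial_\Theta^{2s}:W^{2s,\infty}(\mJ)\to L^\infty(\mJ)$ is Fredholm, the same holds for $\mathfrak D'(0)$.

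\emph{Multiple scattering.} Let $|\theta|$ now denote the distance from $\theta$ to $2\pi\mathbb Z$. For $r,r'\in I$, we have $|\mE(r,r',\theta)|\le C(|r-r'|+|\theta|)^{-1}$. The intervals $I_m$ are disjoint and the $\psi_j$ are Lipschitz on them. Hence, for $r\in I_m$,
\begin{align*}
\Psi(r,\theta):=\int_I\big(|\mE(r,r',\cdot)|*|\partial_\theta^sA(r',\cdot)|\big)(\theta)\,dr'\le C\sum_{j\le m,\,\pm}\Big(1+\big|\log|\theta\pm\psi_j(r)|\big|\Big).
\end{align*}
It follows that $|\partial_\Theta^{2s}D_2(\Theta)|$ is at most $C\|\kappa\|_\infty^2$ times a finite sum of integrals
\begin{align*}
\int_{I_m}\Big(1+\big|\log|\Theta\pm\psi_i(r)\pm\psi_j(r)|\big|\Big)\,dr .
\end{align*}
By \eqref{eq:alt}, these are bounded for $\Theta\in\mJ$. For $p\ge3$, we use that $\Psi$ is square integrable and that the operator with kernel $|z-z'|^{-1}$ is bounded on $L^2(X)$. Bounding the first two and the last two factors in \eqref{eq:Dp} by $\Psi$, and using the Cauchy--Schwarz inequality, we get $|\partial_\Theta^{2s}D_p|\le C^p\|\kappa\|_\infty^p$. Also $|D_p|\le C^p\|\kappa\|_\infty^p$, since $A$ is bounded.

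The same estimates hold when the $p$ factors $\kappa$ are different functions. So $D_p$ comes from a $p$-linear map into $W^{2s,\infty}(\mJ)$ of norm at most $C^p$, and $\mathfrak D$ is analytic near $0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:counter}]
Fix $\eps$ as in proposition \ref{prop:fredholm}. Fredholm operators form an open set, so the same restriction of $\mathfrak D'(\kappa_0)$ is Fredholm when $\kappa_0$ is a small positive constant on $I$. Add to $L^\infty(I_1\cup\dots\cup I_N)$ a subspace of $L^\infty(I_{N+1})$ of large finite dimension. On the resulting space $\mathcal Z$, the operator $\mathfrak D'(\kappa_0)$ is Fredholm of positive index. Its kernel thus has a dimension $d$ larger than the codimension $d'$ of its range.

Let $\Pi$ be a bounded projection onto that range. By the implicit function theorem, the solutions $\kappa\in\kappa_0+\mathcal Z$ of $\Pi\mathfrak D(\kappa)=\Pi\mathfrak D(\kappa_0)$ form, near $\kappa_0$, a manifold of dimension $d$. The map $(I-\Pi)\mathfrak D$ sends this manifold continuously into a space of dimension $d'<d$. By invariance of domain, it is not injective on any neighborhood of $\kappa_0$.

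We obtain $\kappa_1\ne\kappa_2$, arbitrarily close to $\kappa_0$, with $\mathfrak D(\kappa_1)=\mathfrak D(\kappa_2)$. On $I$ they satisfy $0<2\pi\kappa_j\le1\le\sigma$, so hypothesis \ref{hyp} holds. The data agree for $\Theta\in\mJ$, and by evenness for all $\Theta\in[\eta,2\pi-\eta]$.
\end{proof}

\appendix

\section{Surfaces without smooth arcs}

\begin{lemma}\label{lem:app}
Let $l\ge2$. The positive functions $h\in C^l(\Sm)$ for which $\Sigma_h$ contains no regular $C^\infty$ arc are dense among the positive functions in $C^l(\Sm)$.
\end{lemma}

\begin{proof}
A regular smooth arc in $\Sigma_h$ projects radially to a regular smooth arc in $\Sm$ along which $h$ is smooth. Let $\mathcal F_j$ be the set of $h\in C^l(\Sm)$ for which there is a unit-speed curve $\beta:[0,1/j]\to\Sm$ such that $\beta$ and $h\circ\beta$ have $W^{l+2,\infty}$ norms at most $j$. By the Arzel\`a--Ascoli theorem, $\mathcal F_j$ is closed. By Baire's theorem, it suffices to show that it has empty interior.

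Otherwise, its interior contains a smooth $h_0$. For large $\lambda$, it then contains
\begin{align*}
h_\lambda(v)=h_0(v)+\lambda^{-l-1}\sum_{i=1}^n3^{-i}\cos(\lambda v_i).
\end{align*}
Let $\beta_\lambda$ be a corresponding curve, and put $F_\lambda(t)=\lambda^{l+1}(h_\lambda-h_0)(\beta_\lambda(t/\lambda))$. The derivative of order $l+2$ of $F_\lambda$ is $O(1/\lambda)$. Along a subsequence, $F_\lambda$ converges locally uniformly on $[0,\infty)$ to $\sum_i3^{-i}\cos(\theta_i+e_it)$, for some phases $\theta_i$ and some unit vector $e$. The limit is a bounded polynomial, hence a constant. But terms with the same nonzero $|e_i|$ cannot cancel, because $3^{-i}>\sum_{i'>i}3^{-i'}$. This is a contradiction.
\end{proof}

\end{document}
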